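\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\title{Standard bases along trees and Subgroup Membership\\ in iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong recently showed that $G\wr\Z^n$ has decidable Subgroup Membership when $G$ is finite. We extend this theorem in both factors. The lamp group may be virtually polycyclic, finitely generated abelian-by-nilpotent, or built from such groups by direct products and repeated wreath products with virtually polycyclic top groups. The group $\Z^n$ may be replaced by any finitely generated group acting on a locally finite tree with virtually polycyclic stabilizers. We also settle a problem left open by Dong: Submonoid Membership is undecidable in $G\wr\Z^n$ for every non-abelian finite $G$ and every $n\ge3$.
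\end{abstract}

\section{Introduction}

\subsection{Subgroup Membership in solvable groups and wreath products}

A finitely generated group has decidable \emph{Subgroup Membership} if some algorithm, on input $h_1,\dots,h_k,g$, determines whether $g\in\gen{h_1,\dots,h_k}$. Free groups have this property, but the direct product of two non-abelian free groups does not~\cite{Mik}. Among solvable groups it holds for polycyclic groups~\cite{BCRS} and for finitely generated metabelian and abelian-by-nilpotent groups~\cite{Rom74,Rom80}. It fails for free solvable groups of derived length three~\cite{Umi}.

Wreath products occur on both sides of this boundary. In the restricted wreath product $G\wr F=G^{(F)}\rtimes F$ we call $G$ the \emph{lamp group}, $F$ the \emph{top group} and $G^{(F)}$ the \emph{base}. For abelian $G$ the base is a module, and the algorithms of Baumslag, Cannonito and Miller~\cite{BCM} apply when $F$ is polycyclic. For arbitrary finite $G$, decidability is due to Lohrey, Steinberg and Zetzsche~\cite{LSZ} when $F$ is virtually free, and to Dong~\cite{Dong} when $F=\Z^n$. Bodart and Dong~\cite{BD} have since used the case $F=\Z$ to treat the lampshuffler group. We know of no stronger results for non-abelian lamps.

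Dong~\cite[Section~5]{Dong} proposes to pass to virtually polycyclic or metabelian lamp groups, to polycyclic or free top groups, and to further problems such as Submonoid Membership. This paper makes two contributions to that program.
\begin{enumerate}[nosep]
\item We prove decidability of Subgroup Membership for all these lamp groups and top groups simultaneously, and for larger classes on both sides.
\item We determine, for every non-abelian finite $G$, the dimensions $n$ in which $G\wr\Z^n$ has decidable Submonoid Membership.
\end{enumerate}

\subsection{Towers and standard bases}

Our lamp groups come from the following recursive construction. A \emph{tower} is a direct product of finitely many \emph{blocks}, and a block is one of the following:
\begin{enumerate}[nosep,label=(\roman*)]
\item a \emph{polycyclic block}: a virtually polycyclic group;
\item a \emph{module block} $(\Z^n\wr P)/J$, where $P$ is finitely generated nilpotent and $J$ is a finitely generated submodule of the base $(\Z P)^n$;
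\item a \emph{wreath block} $G\wr P$, where $G$ is a previously constructed tower and $P$ is virtually polycyclic.
\end{enumerate}
The trivial group is the tower with no blocks. A tower always comes with its construction, including finite presentations of the virtually polycyclic groups and generators of the modules $J$.

Let $\mathcal W$ be the class of finitely generated groups that embed in a tower. It contains all virtually polycyclic groups and all finitely generated abelian-by-nilpotent groups. It is closed under direct products, finite extensions, and $G\mapsto G\wr P$ for virtually polycyclic $P$ (Lemma~\ref{lem:class}). Recall that a group satisfies \emph{max-n} if each of its normal subgroups is the normal closure of a finite set.

\begin{theorem}[Section~\ref{sec:towers}]\label{thm:towers}
Subgroup Membership is decidable in towers, by a single algorithm that takes the tower as part of its input. Moreover, every finitely generated subgroup of a tower satisfies max-n.
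\end{theorem}

The main theorem of~\cite{Dong} is the case of one block $G\wr\Z^n$ with $G$ finite. Other examples are the groups $(\cdots((\Z\wr\Z)\wr\Z)\cdots)\wr\Z$, whose derived length is unbounded. By a theorem of Bleak~\cite{Bleak} (see also~\cite[Section~1]{BBH}), every solvable group of orientation-preserving piecewise linear homeomorphisms of the interval embeds in one of them. So both conclusions hold inside every finitely generated solvable subgroup of Thompson's group $F$.

Dong's algorithm is a Buchberger-style completion for shift-stable subgroups. It uses a monomial order on $\N^n$, and it lists all elements of certain finite groups. Neither device is available here. We keep the idea of a completion, but apply it to the intersection $N$ of the given subgroup $H$ with the base, and let $H$ act on $N$ by conjugation. The pieces from which $N$ is assembled are then normal in $N$, so they can be multiplied in any order. Removing leaves from a finite tree takes the place of the monomial order. The main new difficulty is to find finitely many generators for the action of a stabilizer on a bounded part of the tree (Lemmas~\ref{lem:fg} and~\ref{lem:fgtree}).

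We also use three classical ideas: Hall's argument with leading coefficients~\cite{Hall}, effective induction along a polycyclic series~\cite{BCM,Rom80}, and Mikhailova's fibre product~\cite{Mik}.

\subsection{Membership problems in wreath products}

Our main result allows top groups that are not polycyclic.

\begin{theorem}[Section~\ref{sec:tree}]\label{thm:main}
Let $G\in\mathcal W$. Let $F$ be a finitely generated group that acts on a locally finite tree with virtually polycyclic vertex stabilizers. Then $G\wr F$ has decidable Subgroup Membership.
\end{theorem}

The permitted top groups include virtually polycyclic groups, finitely generated virtually free groups, extensions of the former by the latter, and all Baumslag--Solitar groups. It is not enough to assume that $G$ and $F$ have decidable Subgroup Membership. If $G$ is non-abelian free and $F\ne1$, then $G\wr F$ contains $G\times G$. If $F$ is free metabelian of rank $m$, then $\Z^m\wr F$ contains the free solvable group of rank $m$ and derived length three~\cite{Mag}, so its Subgroup Membership is undecidable for suitable $m$~\cite{Umi}. Thus arbitrary metabelian groups can be allowed as lamp groups, but not as top groups.

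\emph{Submonoid Membership} is the analogous problem for finitely generated submonoids. For finite $G$ it is decidable in $G\wr\Z^2$, by Dong's theorem and a reduction of Shafrir; the case $n\ge3$ is stated as open in~\cite[Section~1.3]{Dong}. For some abelian $G$ it is decidable in every dimension~\cite{Dong25,DS}. We show that this never happens for non-abelian $G$.

\begin{theorem}[Section~\ref{sec:undec}]\label{thm:undec}
Let $G$ be a non-abelian finite group.
\begin{enumerate}[nosep,label=(\roman*)]
\item There are finitely generated subgroups $H_1,H_2,H_3\le G\wr\Z^2$ such that membership in the set $H_1H_2H_3$ is undecidable.
\item There is a finitely generated submonoid of $G\wr\Z^3$ with undecidable membership.
\end{enumerate}
Hence $G\wr\Z^n$ has decidable Submonoid Membership if and only if $n\le2$.
\end{theorem}

Table~\ref{tbl} places these results next to earlier ones.

\begin{table}[ht]
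\centering\small
\begin{tabular}{|c|c||c|c|}\hline
$G$ & $F$ & Subgroup Membership & Submonoid Membership\\\hline\hline
$\Z$ & $\Z^n$, $n\ge1$ & decidable \cite{Rom74} & undecidable \cite{LSZ}\\\hline
finite & virtually free & decidable \cite{LSZ} & decidable \cite{LSZ}\\\hline
finite & $\Z^2$ & decidable \cite{Dong} & decidable \cite{Dong}\\\hline
finite, non-abelian & $\Z^n$, $n\ge3$ & decidable \cite{Dong} & \textbf{undecidable (Thm.~\ref{thm:undec})}\\\hline
in $\mathcal W$ & as in Thm.~\ref{thm:main} & \textbf{decidable (Thm.~\ref{thm:main})} & undecidable in general\\\hline
\end{tabular}
\caption{Membership problems in $G\wr F$. New results are in bold.}\label{tbl}
\end{table}

\section{Preliminaries, polycyclic groups, and wreath products}

\subsection{Conventions and known algorithms}

We write $e$ for the neutral element, $\cj hx=hxh^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The subgroup generated by the $H$-conjugates of a set $R$ is $\gen R^H$. To \emph{compute} a normal subgroup $M$ of $H$ means to find a finite $R$ with $M=\gen R^H$. If an element is known to lie in a subgroup given by generators or normal generators, an expression for it can be found by enumeration, provided the word problem is decidable. We use this without comment, in particular to lift elements along epimorphisms.

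Subgroups of virtually polycyclic groups are finitely presented. A group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic factors. This property passes to subgroups, and a non-trivial poly-$\Z$ group maps onto $\Z$.

\begin{theorem}[\cite{BCRS}]\label{thm:pc}
For virtually polycyclic groups given by finite presentations, there are algorithms that decide Subgroup Membership, find a finite presentation of a subgroup on given generators, find generators for the kernel of a homomorphism, and find a poly-$\Z$ subgroup of finite index.
\end{theorem}

Consequently, the kernel of a homomorphism from a finitely generated group $H$ to a virtually polycyclic group can be computed: evaluate in $H$ the relators of the image.

\begin{theorem}[{\cite[Theorem~1.1]{KWM}}]\label{thm:KWM}
Let $F$ be the fundamental group of a finite graph of virtually polycyclic groups. Then $F$ has decidable Subgroup Membership, and there is an algorithm that finds a finite presentation of the subgroup generated by a given finite subset of $F$.
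\end{theorem}

\subsection{Wreath products}

For a left $F$-set $X$, let $G^{(X)}$ be the group of finitely supported maps $X\to G$, on which $F$ acts by $(\cj qf)(x)=f(q^{-1}x)$. In $G\wr F$ we have $(f,q)(f',q')=(f\cdot\cj q{f'},qq')$, and we call $q$ the \emph{top} of $(f,q)$. Conjugating an element of the base by $(f,q)$ translates its support by $q$.

\begin{observation}\label{obs:shrink}
Let $Q\le F$, and let $X\subseteq F$ be a finite non-empty set whose elements lie in distinct right cosets of $Q$. Sending $f$ to the map $q\mapsto(f(qx))_{x\in X}$ identifies the subgroup $G^{(QX)}\rtimes Q$ of $G\wr F$ with $G^{|X|}\wr Q$. Any finitely many elements with tops in $Q$ lie in such a subgroup, and $X$ can be found if membership in $Q$ is decidable.
\end{observation}

\begin{lemma}\label{lem:class}
The class $\mathcal W$ contains the finitely generated abelian-by-nilpotent groups. It is closed under direct products, finite extensions, and $G\mapsto G\wr P$ for virtually polycyclic $P$.
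\end{lemma}
\begin{proof}
Write an abelian-by-nilpotent group as $E/R$, where $E$ is free of rank $n$, and let $S\supseteq R$ be normal in $E$ with $S/R$ abelian and $P=E/S$ nilpotent. The Magnus homomorphism $\mu\colon E\to\Z^n\wr P$ lifts $E\to P$ and has kernel $[S,S]\subseteq R$~\cite{Mag}. The group $J=\mu(R)$ lies in the base and is normalized by $\mu(E)$, so it is a submodule. It is finitely generated because $\Z P$ is Noetherian~\cite{Hall}. Hence $E/R$ embeds in a module block.

Closure under direct and wreath products is immediate. If $G_1$ is normal of finite index in $G$, then $G$ embeds in $G_1\wr(G/G_1)$ by the Kaloujnine--Krasner theorem.
\end{proof}

\section{Standard bases along a tree}\label{sec:bases}

This section contains the part of the argument that is common to Theorems~\ref{thm:towers} and~\ref{thm:main}. In both applications $N$ consists of lamp configurations, and the shadow of a configuration is the projection of its support to a tree.

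\subsection{Standard bases}

We identify a tree with its vertex set and write $D_r(v)$ for the ball of radius $r$ about $v$. A \emph{window} is a finite non-empty set of vertices.

\begin{definition}
A \emph{shadow system} $(H,N,T,\sh)$ consists of a finitely generated group $H$ acting with finitely many orbits on a locally finite tree $T$, a normal subgroup $N$ that fixes every vertex, and a finite set $\sh(x)\subseteq T$ for each $x\in N$, such that
\[
\sh(e)=\emptyset,\qquad \sh(xy^{-1})\subseteq\sh(x)\cup\sh(y),\qquad \sh(\cj hx)=h\cdot\sh(x).
\]
For $U\subseteq T$, let $H_U$ be the pointwise stabilizer of $U$, and let $N_U=\{x\in N\mid\sh(x)\subseteq U\}$. A subgroup is \emph{$U$-local} if it is contained in $N_U$ and normal in $H_U$.
\end{definition}

Non-trivial elements are allowed to have empty shadow. The group $N_U$ is itself $U$-local. Since $N\le H_U$, all $U$-local subgroups are normal in $N$. Algorithms represent a $U$-local subgroup by finitely many normal generators in $H_U$.

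\begin{definition}
A shadow system is \emph{effective} if the following hold.
\begin{enumerate}[nosep,label=(E\arabic*)]
\item The word problem of $H$ is decidable. The tree, the action and the shadows are computable. We are given finitely many normal generators of $N$, and representatives for the orbits of vertices and of oriented edges. Given a window $U$ and vertices $v\in U$, $w\in T$, we can find a finite $Y\subseteq H$ with $\{h\mid hw=v\}=H_UY$.
\item For each window $U$, the $U$-local subgroups satisfy the ascending chain condition.
\item Given a window $U$, a $U$-local subgroup $M$ and a subset $V\subseteq U$, we can decide whether a given element of $N$ lies in $M$, and we can compute the $U$-local subgroup $M\cap N_V$.
\end{enumerate}
\end{definition}

Our aim is to compute $N_U$. The obstacle is that an element with a small shadow may arise only through cancellation among generators that lie far away.

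\begin{definition}
Fix $r\ge1$. Let $S$ be a finite set of pairs $(s,w)$ with $w\in T$ and $s\in N_{D_r(w)}$. For $v\in T$ put
\[
M_v=M_v(S)=\gen{\,\cj hs\mid (s,w)\in S,\ h\in H,\ hw=v\,}\le N_{D_r(v)}.
\]
We call $S$ a \emph{standard basis of radius $r$} if $M_v=N_{D_r(v)}$ for all $v$.
\end{definition}

We always have $\cj h{M_v}=M_{hv}$. So $M_v$ is normalized by the stabilizer $H_v$, and is $D_r(v)$-local.

\subsection{Computing a standard basis}

\begin{lemma}\label{lem:leaf}
Let $v$ be a leaf of a finite subtree $T_0$, with neighbor $u\in T_0$. Let $y\in N$ and $z\in N_{D_r(v)}$. If $\sh(y)$ and $\sh(yz)$ lie in $\bigcup_{w\in T_0\setminus\{v\}}D_r(w)$, then $z\in N_{D_r(u)}$.
\end{lemma}
\begin{proof}
Let $a\in\sh(z)$. As $z=y^{-1}(yz)$, the ball $D_r(a)$ contains some $w\in T_0\setminus\{v\}$. It also contains $v$, hence the geodesic from $v$ to $w$. This geodesic passes through $u$.
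\end{proof}

The next statement plays the role of Buchberger's criterion; compare~\cite[Section~3.2]{Dong}.

\begin{theorem}\label{thm:criterion}
Suppose that the elements $s$ occurring in $S$ generate $N$ as a normal subgroup of $H$. Then $S$ is a standard basis of radius $r$ if and only if
\begin{equation}\label{eq:crit}
M_v\cap N_{D_r(u)}\subseteq M_u\qquad\text{for every oriented edge }(v,u).
\end{equation}
\end{theorem}
\begin{proof}
Necessity is clear. Assume \eqref{eq:crit}, and let $o\in T$ and $x\in N_{D_r(o)}$. The groups $M_w$ are normal in $N$ and generate it. So there is a smallest finite subtree $T_0\ni o$, in number of vertices, with $x\in\prod_{w\in T_0}M_w$.

Suppose $T_0\ne\{o\}$, and take a leaf $v\ne o$ with neighbor $u\in T_0$. By normality we can write $x=yz$ with $y\in\prod_{w\in T_0\setminus\{v\}}M_w$ and $z\in M_v$. Lemma~\ref{lem:leaf} and \eqref{eq:crit} give $z\in M_u$. Thus $v$ can be removed from $T_0$, a contradiction. Hence $x\in M_o$.
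\end{proof}

\begin{theorem}\label{thm:compute}
In an effective shadow system, $N_U$ can be computed for every window $U$.
\end{theorem}
\begin{proof}
Choose $o\in T$ and $r\ge1$ such that $D_r(o)$ contains $U$ and the shadows of the given normal generators $s$ of $N$. Start with the set $S$ of pairs $(s,o)$. For any $S$ and $v$, we can compute $M_v$ by (E1): it is normally generated in $H_{D_r(v)}$ by the elements $\cj ys$, where $(s,w)\in S$, $y\in Y$ and $\{h\mid hw=v\}=H_{D_r(v)}Y$.

Repeat the following round until $S$ no longer changes. For each representative $(v,u)$ of an orbit of oriented edges, compute $M_v\cap N_{D_r(u)}$ by (E3). For each of its normal generators $z$, test whether $z\in M_u$. If not, add $(z,u)$ to $S$.

Each addition strictly enlarges $M_u$ for one of finitely many vertices $u$, so the process stops by (E2). The group $H_{D_r(v)}$ fixes $u$ and hence normalizes $M_u$. At termination \eqref{eq:crit} therefore holds for the representatives, and by conjugation for all edges. Theorem~\ref{thm:criterion} gives $M_o=N_{D_r(o)}$. Finally compute $N_U=M_o\cap N_U$ by (E3). Its normal generators in $H_{D_r(o)}$ are also normal generators in $H_U$.
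\end{proof}

\subsection{Elimination}

The next result confines the kernel of a projection to a known window.

\begin{theorem}\label{thm:elim}
Let $(H,N,T,\sh)$ and $(H',N',T,\sh')$ be effective shadow systems. Let $p\colon H\to H'$ be an epimorphism such that $p(N)=N'$, $p(h)v=hv$ for $h\in H$, $v\in T$, and $\sh'(p(x))\subseteq\sh(x)$ for $x\in N$. Put $K=N\cap\ker p$. Then we can find a window $U$ with $K=\gen{K\cap N_U}^H$.
\end{theorem}
\begin{proof}
Choose $r$ such that the given normal generators of $N$ have shadows in a ball of radius $r$. Let $O$ be a finite set of representatives for the vertex orbits. For $v\in O$, compute $N'_{D_r(v)}$ by Theorem~\ref{thm:compute} and lift its normal generators to $N$. Choose $c\ge r$ such that, for each $v\in O$, these lifts lie in $N_{D_c(v)}$. Since $H_v$ normalizes $N_{D_c(v)}$ and maps onto $H'_v$, we obtain $N'_{D_r(v)}\subseteq p(N_{D_c(v)})$. By conjugation this holds for all $v\in T$. Put
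\[
L_v=N_{D_c(v)}\cap p^{-1}\big(N'_{D_r(v)}\big).
\]
Then $L_v$ is normal in $N$, contains $N_{D_r(v)}$, and maps onto $N'_{D_r(v)}$. In particular the $L_v$ generate $N$.

Let $U=\bigcup_{v\in O}D_{c+1}(v)$ and $K_0=\gen{K\cap N_U}^H$. Then $K_0$ contains $K\cap N_{D_{c+1}(v)}$ for every $v\in T$. We show by induction on the size of a finite subtree $T_0$ that every $x\in K\cap\prod_{w\in T_0}L_w$ lies in $K_0$. This is clear for a single vertex. Otherwise let $v$ be a leaf with neighbor $u\in T_0$, and write $x=yz$ with $y\in\prod_{w\in T_0\setminus\{v\}}L_w$ and $z\in L_v$. As $p(y)p(z)=e$, Lemma~\ref{lem:leaf} gives $p(z)\in N'_{D_r(u)}$. So $p(z)=p(z')$ for some $z'\in L_u$. Now $z'^{-1}z\in K\cap N_{D_{c+1}(v)}\subseteq K_0$, and $yz'\in K_0$ by induction. Hence $x\in K_0$.
\end{proof}

\subsection{A basis theorem on the line}

When the tree is a line, the argument of Hilbert and Hall~\cite{Hall} applies. Intervals below are intervals of integers.

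\begin{lemma}\label{lem:hilbert}
Consider an effective shadow system with $T=\Z$, on which $H$ acts transitively by translations. Then every normal subgroup $M$ of $H$ contained in $N$ is finitely normally generated.
\end{lemma}
\begin{proof}
Let $N^*=N_{\Z\setminus\{0\}}$. The conjugates of the given normal generators of $N$ have shadows of bounded diameter, so $N=N_UN^*$ for some window $U$. The groups $L_d=(M\cap N_{[-d,0]})N^*$ form an ascending chain. Each satisfies $L_d=(L_d\cap N_U)N^*$, and $L_d\cap N_U$ is $U$-local. By (E2) the chain is constant from some index $d_0$ on.

Let $M'=\gen{M\cap N_{[-d_0,0]}}^H$, which is finitely normally generated by (E2). We show by induction on $d\ge d_0$ that $M\cap N_{[-d,0]}\subseteq M'$. Let $d>d_0$ and $x\in M\cap N_{[-d,0]}$. Since $x\in L_{d_0}$, we have $x=yz$ with $y\in M\cap N_{[-d_0,0]}$ and $z\in N^*$. Then $z=y^{-1}x\in M\cap N_{[-d,-1]}$, so $z$ has a conjugate in $M\cap N_{[-d+1,0]}\subseteq M'$. Hence $x\in M'$. Every element of $M$ has a conjugate in some $N_{[-d,0]}$, so $M=M'$.
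\end{proof}

\section{Subgroup Membership in towers}\label{sec:towers}

We prove a stronger form of Theorem~\ref{thm:towers} by induction. Section~\ref{ss:ind} sets up the induction, Section~\ref{ss:slice} treats wreath blocks, and Section~\ref{ss:mod} treats module blocks. Section~\ref{ss:end} combines them.

\subsection{The inductive statement}\label{ss:ind}

By the blocks of a tower $W=W_1\times\dots\times W_k$ we always mean the outermost ones, $W_1,\dots,W_k$. A \emph{coordinate subgroup} of $W$ is a product $C=C_1\times\dots\times C_k$ in which each $C_j$ is trivial, or equals $W_j$, or has the form $C'^{(P)}$ where $W_j=G\wr P$ is a wreath block and $C'$ is a coordinate subgroup of $G$. Such a subgroup is normal. The quotient $W/C$ is again a tower: each block is kept, deleted, or replaced by $(G/C')\wr P$.

\begin{theorem}\label{thm:strong}
Let $H$ be a finitely generated subgroup of a tower $W$. Then:
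\begin{enumerate}[nosep,label=(\Alph*)]
\item $H$ satisfies max-n;
\item given $g\in W$, we can decide whether $g\in H$;
\item given a coordinate subgroup $C$, we can compute the normal subgroup $H\cap C$ of $H$.
\end{enumerate}
The algorithms are uniform in $W$ and in the generators of $H$.
\end{theorem}

Polycyclic blocks have \emph{depth} $0$, module blocks have depth $2$, and the depth of $G\wr P$ exceeds that of $G$ by one. The depth of a tower is the largest depth of a block, or $0$ if there is none. The \emph{weight} of a module or wreath block with top group $P$ is the pair (depth, Hirsch length of $P$). Weights are ordered lexicographically.

The \emph{complexity} of a tower is the list of the weights of its module and wreath blocks, in non-increasing order. Complexities are compared lexicographically, a proper prefix being smaller. This is a well-order, and replacing one weight by finitely many smaller weights lowers the complexity. Adding polycyclic blocks does not change the complexity, nor does replacing a block $G\wr P$ by $G^m\wr P$ with $m\ge1$. Passing from $W$ to $W/C$ does not increase it.

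\emph{For the rest of this section we fix a complexity $\kappa$ and assume Theorem~\ref{thm:strong} for all towers of complexity less than $\kappa$.} Each use of this assumption is a recursive call of the algorithm, so the recursion terminates. Word problems are decidable throughout. Indeed, only module blocks need comment, and an element of $(\Z P)^n$ lies in $J$ exactly when it lies in the finitely generated subgroup $J\rtimes P$ of $\Z^n\wr P$. The latter tower has depth $1$, so its complexity is less than that of any tower whose construction involves a module block.

A tower without module blocks has the form
\begin{equation}\label{eq:form}
W=P_0\times\prod_{j=1}^k(G_j\wr Q_j),
\end{equation}
where $P_0$ is the product of the polycyclic blocks. Its \emph{base} is $B=P_0\times\prod_jG_j^{(Q_j)}$.

\begin{lemma}\label{lem:double}
Let $W$ have the form \eqref{eq:form} and complexity less than $\kappa$. Let $H\le W$ be finitely generated, and let $M=\gen R^H$ for a given finite $R\subseteq H\cap B$. Then we can decide whether an element of $W$ lies in $M$, and we can compute $M\cap C$ for every coordinate subgroup $C$.
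\end{lemma}
\begin{proof}
The group $\{(x,y)\in W\times W\mid xy^{-1}\in B\}$ is the tower $P_0^2\times\prod_j(G_j^2\wr Q_j)$, which has the same complexity as $W$. It contains the fibre product $\Delta=\{(mh,h)\mid m\in M,\ h\in H\}$. This subgroup is generated by $R\times1$ and the pairs $(h,h)$, where $h$ runs through the generators of $H$.

For $g\in B$ we have $g\in M$ if and only if $(g,e)\in\Delta$. Moreover $(C\cap B)\times1$ is a coordinate subgroup, and it meets $\Delta$ in $(M\cap C)\times1$. Normal generators of this intersection in $\Delta$ give normal generators of $M\cap C$ in $H$. It remains to apply (B) and (C) to $\Delta$.
\end{proof}

\subsection{Slicing wreath blocks}\label{ss:slice}

Let $W$ have the form \eqref{eq:form}, with $k\ge1$ and complexity at most $\kappa$. We call a finitely generated $H\le W$ \emph{prepared} if every $Q_j$ is infinite, every projection $\tau_j\colon H\to Q_j$ is onto, and an epimorphism $\lambda_1\colon Q_1\to\Z$ is given. In this subsection $H$ is prepared.

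Put $\lambda=\lambda_1\tau_1$, $H_0=\ker\lambda$ and $N=H\cap B$. Call an index $j\ge1$ \emph{sliced} if $\lambda$ vanishes on $\ker\tau_j$. In that case $\lambda=\lambda_j\tau_j$ for an epimorphism $\lambda_j\colon Q_j\to\Z$. The index $1$ is sliced. Since $\ker\tau_j$ can be computed, we can decide which indices are sliced.

Let $H$ act on the line $T=\Z$ by $hv=\lambda(h)+v$, so that $H_U=H_0$ for every window $U$. For $x\in B$ with components $x_j\in G_j^{(Q_j)}$, put
\[
\sh(x)=\bigcup_{j\text{ sliced}}\lambda_j(\supp x_j).
\]
Then $(H,N,\Z,\sh)$ is a shadow system. It satisfies (E1), because $N$ is the kernel of a homomorphism to the virtually polycyclic group $\prod_jQ_j$.

For sliced $j$ and $v\in\Z$, the group $\ker\lambda_j$ acts freely and transitively on $\lambda_j^{-1}(v)$. Hence
\[
W_{j,v}=G_j^{(\lambda_j^{-1}(v))}\rtimes\ker\lambda_j\ \cong\ G_j\wr\ker\lambda_j
\]
is a block of smaller weight than $G_j\wr Q_j$. So for each window $U$ the tower
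\[
W_U=P_0\times\prod_{j\text{ not sliced}}(G_j\wr Q_j)\times\prod_{j\text{ sliced}}\ \prod_{v\in U}W_{j,v}
\]
has complexity less than $\kappa$. Define a homomorphism $\rho_U\colon BH_0\to W_U$ as follows. It keeps the components in $P_0$ and in the unsliced blocks. It maps a sliced component $(f,q)$ to $W_{j,v}$ by restricting $f$ to $\lambda_j^{-1}(v)$ and keeping $q$. The map $\rho_U$ sends $B$ into the base of $W_U$, and it is injective on $\{x\in B\mid\sh(x)\subseteq U\}$.

The group $H_0$ is usually not finitely generated, and $\rho_U$ retains the unsliced blocks in full. Nevertheless the following holds.

\begin{lemma}\label{lem:fg}
For every window $U$, we can find a finite generating set of $\rho_U(H_0)$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} We describe an infinite generating set of $H_0$. Fix $t\in H$ with $\lambda(t)=1$, and let $\sigma\colon H\to P_0\times\prod_jQ_j$ be the projection. The map $\lambda$ factors through $\sigma$, so Theorem~\ref{thm:pc} gives generators of $\sigma(H_0)$. Let $L\subseteq H_0$ consist of lifts of these generators and of the elements $ht^{-\lambda(h)}$, where $h$ runs through the generators of $H$. Then $H=\gen{L,t}$.

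For each $l\in L$ and each sign, write $\cj{t^{\pm1}}l=sl'$ with $s\in\ker\sigma$ and $l'\in\gen L$. Let $S\subseteq N$ be the finite set of the elements $s$ so obtained, and put $s^{[i]}=\cj{t^i}s$. The subgroup of $H_0$ generated by $L$ and all $s^{[i]}$ is normalized by $t$, and together with $t$ it generates $H$. Therefore
\begin{equation}\label{eq:H0}
H_0=\gen{\,L,\ s^{[i]}\mid s\in S,\ i\in\Z\,}.
\end{equation}

\textbf{Step 2.} We use commutators to erase the unsliced components of $s^{[i]}$. Let $j_1,\dots,j_m$ be the unsliced indices. Let $n$ bound the size of the support of every component $s_{j_a}$, for $s\in S$ and $1\le a\le m$. The same bound holds for all conjugates of $s$.

For each $a$ find $b_a\in\ker\tau_{j_a}$ with $d_a=\lambda(b_a)>0$. The $j_a$-th component of $b_a$ is a finitely supported map on $Q_{j_a}$. As $Q_{j_a}$ is infinite and $\tau_{j_a}$ is onto, we can find a list $Y_a$ of $2^mn+1$ conjugates of $b_a$ in $H$ whose $j_a$-th components have pairwise disjoint supports. (Repetitions are allowed if the support is empty.)

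Given $s\in S$ and $i\in\Z$, define elements of $\ker\sigma$ by
\[
x^{(0)}=s^{[i]},\qquad x^{(a)}=[y_a,x^{(a-1)}]=\cj{y_a}{x^{(a-1)}}\cdot\big(x^{(a-1)}\big)^{-1}\quad(1\le a\le m).
\]
Here $y_a\in Y_a$ is chosen so that the $j_a$-th components of $y_a$ and $x^{(a-1)}$ have disjoint supports. This is possible because each step at most doubles the size of a support. With this choice the $j_a$-th component of $x^{(a)}$ is trivial, and it stays trivial in later steps. So $x^{(m)}$ is trivial in $P_0$ and in every unsliced block.

\textbf{Step 3.} We turn these commutators into a recurrence. For $I\subseteq\{1,\dots,m\}$, let $y_I$ be the product of the $y_a$ with $a\in I$, in decreasing order of $a$. Put $d_I=\sum_{a\in I}d_a$, $z_I=y_It^{-d_I}$ and $d=d_1+\dots+d_m$. All possible elements $z_I$ form a computable finite set $Z\subseteq H_0$ that does not depend on $s$ or $i$. Expanding the commutators shows that $x^{(m)}$ is a product, in some order, of one factor
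\[
\big(\cj{z_I}{s^{[i+d_I]}}\big)^{\pm1}
\]
for each $I$. We have $0\le d_I\le d$, and each of the values $0$ and $d$ is taken by exactly one $I$.

Choose $c$ such that $\sh(s^{[i]})\cap U=\emptyset$ for all $s\in S$ and $|i|\ge c$. If $i\ge c$ or $i+d\le-c$, then the shadows of all the factors miss $U$. Together with Step~2 this gives $\rho_U(x^{(m)})=e$. Solving this relation for an extreme factor, we get
\begin{align*}
\rho_U(s^{[i+d]})&\in\rho_U\big(\gen{Z,s^{[i]},\dots,s^{[i+d-1]}}\big)&&\text{if }i\ge c,\\
\rho_U(s^{[i]})&\in\rho_U\big(\gen{Z,s^{[i+1]},\dots,s^{[i+d]}}\big)&&\text{if }i+d\le-c.
\end{align*}
(For $m=0$ both lines say that $\rho_U(s^{[i]})=e$.) By \eqref{eq:H0} and induction on $|i|$, the group $\rho_U(H_0)$ is generated by the images of $L$, of $Z$, and of the $s^{[i]}$ with $|i|<c+d$.
\end{proof}

\begin{proposition}\label{prop:prepared}
Let $H$ be prepared. Then $(H,N,\Z,\sh)$ is effective. Statements (A) and (B) hold for $H$, and (C) holds for all coordinate subgroups $C\subseteq B$.
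\end{proposition}
\begin{proof}
The map $\rho_U$ identifies the $U$-local subgroups with the normal subgroups of $\rho_U(H_0)$ that lie in $\rho_U(N_U)$, and it respects normal generating sets. By Lemma~\ref{lem:fg}, the induction hypothesis applies to $\rho_U(H_0)\le W_U$. Part (A) of the hypothesis gives (E2). Intersecting with $N_V$ corresponds to intersecting with the product of all blocks of $W_U$ other than the $W_{j,v}$ with $v\in U\setminus V$. So Lemma~\ref{lem:double} gives (E3).

Statement (A) follows from Lemma~\ref{lem:hilbert}, since $H/N$ is virtually polycyclic.

For (B), first test whether the image of $g$ in $\prod_jQ_j$ lies in the image of $H$. If it does, multiply $g$ by an element of $H$ to arrange $g\in B$. Choose a window $U\supseteq\sh(g)$. Then $g\in H$ if and only if $\rho_U(g)\in\rho_U(N_U)$. We compute $N_U$ by Theorem~\ref{thm:compute} and decide this by Lemma~\ref{lem:double}.

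For (C), let $C\subseteq B$ and let $p\colon W\to W/C$ be the quotient map. The tower $W/C$ has the same top groups $Q_j$, and $p(H)$ is prepared with the same $\lambda_1$ and the same sliced indices. Its shadow system is therefore effective too. Theorem~\ref{thm:elim} gives a window $U$ with $H\cap C=\gen{N_U\cap C}^H$. Let $C_U$ be the coordinate subgroup of $W_U$ that agrees with $C$ in $P_0$ and in the unsliced blocks, and that uses in $W_{j,v}$ the same coordinate subgroup of $G_j$ as $C$ does. Then $\rho_U(N_U\cap C)=\rho_U(N_U)\cap C_U$. We compute this group by Theorem~\ref{thm:compute} and Lemma~\ref{lem:double}.
\end{proof}

\subsection{Module blocks}\label{ss:mod}

The following elimination result is in essence known~\cite{Rom80,BCM}. We include a proof because it now takes only a few lines.

\begin{lemma}\label{lem:module}
Suppose that all towers of depth $1$ have complexity less than $\kappa$. Let $P$ be finitely generated nilpotent and $Q\le P$. Let $\Omega$ be a free $P$-set with finitely many orbits, and let $\Omega'\subseteq\Omega$ be a union of finitely many $Q$-orbits. Given finitely many generators of a $\Z P$-submodule $J\le\Z^{(\Omega)}$, we can find finitely many generators of the $\Z Q$-module $J\cap\Z^{(\Omega')}$.
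\end{lemma}
\begin{proof}
The subgroups $Q\gamma_i(P)$, formed from the lower central series, give a subnormal series from $P$ to $Q$ with abelian factors. Refine it to a series $P\trianglerighteq P_1\trianglerighteq\dots\trianglerighteq Q$ with cyclic factors, and use induction on its length. Regard $H=J\rtimes P$ as a finitely generated subgroup of $\Z^n\wr P$, where $\Z^n$ has one polycyclic block for each orbit in $\Omega$. If $Q=P$, apply (C) to $H$.

Otherwise it suffices to find a union $\Omega_1\supseteq\Omega'$ of finitely many $P_1$-orbits, together with $\Z P_1$-generators of $J\cap\Z^{(\Omega_1)}$. If $P/P_1$ is finite, take $\Omega_1=\Omega$ and translate the generators of $J$ by a transversal. If $P/P_1\cong\Z$, then $H$ is prepared with respect to $P\to P/P_1$, and $N=J$. For a large window $U$, the part $\Omega_1$ of $\Omega$ lying over $U$ contains $\Omega'$. Theorem~\ref{thm:compute} gives normal generators of $N_U=J\cap\Z^{(\Omega_1)}$ in $H_0=J\rtimes P_1$. As $J$ is abelian, these are $\Z P_1$-generators.
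\end{proof}

\subsection{Completing the induction}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $W$ have complexity $\kappa$.

\textbf{Step 1.} Suppose that $W=(\Z^n\wr P)/J\times W'$ has a module block. Let $Q$ be the image of $H$ in $P$. For (B) we may assume that the image of $g$ in $P$ lies in $Q$. Lift $g$ and the generators of $H$ to $(\Z^n\wr P)\times W'$. By Observation~\ref{obs:shrink} the lifts lie in $V\times W'$, where
\[
V=(\Z^n)^{(QX)}\rtimes Q\cong\Z^{n|X|}\wr Q .
\]
The block $V$ has depth $1$, so $V\times W'$ has complexity less than $\kappa$.

The natural map $\theta\colon V\times W'\to W$ has kernel $J\cap(\Z^n)^{(QX)}$, and Lemma~\ref{lem:module} gives $\Z Q$-generators of this kernel. Since $H$ maps onto $Q$, these generators and the lifted generators of $H$ together generate $\widehat H=\theta^{-1}(H)$. Now $H=\theta(\widehat H)$ inherits max-n, and $g\in H$ if and only if its lift lies in $\widehat H$. Finally let $C=C_1\times C'$. Put $\widehat C=1\times C'$ if $C_1$ is trivial, and $\widehat C=V\times C'$ otherwise. Then $H\cap C=\theta(\widehat H\cap\widehat C)$, which proves (C).

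From now on $W=P_0\times\prod_{j=1}^k(G_j\wr P_j)$ has no module block. If $k=0$ we are done by Theorem~\ref{thm:pc}, so let $k\ge1$.

\textbf{Step 2.} We prove (A) and (B). For $j\ge1$ choose a poly-$\Z$ subgroup of finite index in $P_j$. Let $H_1$ consist of the elements of $H$ whose tops lie in these subgroups. It has finite index and decidable membership in $H$, so we can find generators of $H_1$ and a left transversal $Y$. Max-n for $H_1$ implies max-n for $H$. Also $g\in H$ if and only if $y^{-1}g\in H_1$ for some $y\in Y$. So it suffices to treat $H_1$.

Let $Q_j$ be the image of $H_1$ in $P_j$; it is poly-$\Z$. We may assume that the element to be tested has its tops in the $Q_j$. Observation~\ref{obs:shrink} then lets us replace $W$ by a subgroup
\[
\widetilde W=P_0\times\prod_{j=1}^k\big(G_j^{m_j}\wr Q_j\big)
\]
of complexity at most $\kappa$. Coordinate subgroups of $W$ meet $\widetilde W$ in coordinate subgroups. If some $Q_j$ is trivial, replace the $j$-th block by the blocks of $G_j^{m_j}$. This preserves coordinate subgroups and lowers the complexity, so (A), (B) and (C) hold for $H_1$. Otherwise every $Q_j$ maps onto $\Z$. Then $H_1$ is prepared, and Proposition~\ref{prop:prepared} applies.

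We have now proved (A) and (B) for all towers of complexity at most $\kappa$.

\textbf{Step 3.} We prove (C). Let $p\colon W\to W/C$ be the quotient map. A coset $yH_1$ meets $C$ if and only if $p(y)\in p(H_1)$, which we can decide by (B) for $W/C$. Choose an element of each non-empty set $yH_1\cap C$. These elements and $H_1\cap C$ generate $H\cap C$. So we may replace $H$ and $W$ by $H_1$ and $\widetilde W$, and by Step~2 we may assume that all $Q_j$ are non-trivial poly-$\Z$.

Let $\tau$ be the projection to $Q=\prod_jQ_j$, and consider
\[
(\tau,p)\colon H\longrightarrow W^*=Q\times W/C,
\]
where $Q$ is counted as a polycyclic block. Let $H^*$ be the image. The kernel is $H\cap(C\cap B)$, which Proposition~\ref{prop:prepared} computes. The tower $W^*$ has complexity at most $\kappa$, and the top groups of its wreath blocks are among the $Q_j$. So either $W^*$ is virtually polycyclic, or $H^*$ is prepared. As $Q\times1$ is a coordinate subgroup inside the base of $W^*$, in both cases we can compute $H^*\cap(Q\times1)$. Its preimage in $H$ is $H\cap C$. Lifts of its normal generators, together with normal generators of the kernel, therefore normally generate $H\cap C$.
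\end{proof}

This proves Theorem~\ref{thm:towers}. It also shows that Lemma~\ref{lem:double} holds with no restriction on complexity.

\section{Subgroup Membership over groups acting on trees}\label{sec:tree}

Let $F$ be as in Theorem~\ref{thm:main}. After subdividing the tree, $F$ acts without inversions. Each finitely generated $Q\le F$, including $F$ itself, acts with finitely many orbits on some invariant subtree. By Bass--Serre theory~\cite{Serre}, $Q$ is then the fundamental group of a finite graph of virtually polycyclic groups in which every edge group has finite index in both adjacent vertex groups. Such a decomposition can be found from generators of $Q$. Indeed, Theorem~\ref{thm:KWM} gives a finite presentation of $Q$, and one can enumerate both the graphs of groups of this kind and the isomorphisms between finitely presented groups.

To prove Theorem~\ref{thm:main} we may assume that $G$ is a tower. Let $g$ and generators of $H\le G\wr F$ be given, and let $Q$ be the image of $H$ in $F$. By Theorem~\ref{thm:KWM} we can test whether the top of $g$ lies in $Q$. If it does, we multiply $g$ by an element of $H$ to make its top trivial. We then apply Observation~\ref{obs:shrink}, replacing $G$ by a direct power. This leaves the following situation:
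\[
H\le G\wr Q,\qquad H\text{ maps onto }Q,\qquad g\in G^{(Q)}.
\]

Let $T$ be the Bass--Serre tree of the decomposition of $Q$. It is locally finite, and $H$ acts on it through $Q$. Fix $o\in T$, and say that $q\in Q$ \emph{lies over} the vertex $qo$. Put $N=H\cap G^{(Q)}$ and $\sh(f)=\supp(f)\cdot o$ for $f\in G^{(Q)}$. This is a shadow system.

We check (E1). The relators of $Q$ give normal generators of $N$. Vertices of $T$ are cosets of vertex groups, so their equality is decidable by Subgroup Membership in $F$. Their neighbors, their orbits and generators of their stabilizers are read off the graph of groups. The set $\{q\mid qw=v\}$ is empty or a known right coset of $Q_v$. For a window $U\ni v$, we obtain a transversal of the pointwise stabilizer $Q_U$ in $Q_v$ by listing the finite $Q_v$-orbit of the tuple of vertices of $U$. Lifting to $H$ gives the required set $Y$.

The set $X_v$ of elements lying over $v$ is empty or a right coset of $Q_v$. So $G^{(X_v)}\rtimes Q_v$ is a wreath block, namely $1\wr Q_v$ or $G\wr Q_v$. Restriction defines a homomorphism to a tower,
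\[
\rho_U\colon G^{(Q)}\rtimes Q_U\longrightarrow W_U=\prod_{v\in U}\big(G^{(X_v)}\rtimes Q_v\big),
\]
which is injective on $\{f\in G^{(Q)}\mid\sh(f)\subseteq U\}$.

\begin{lemma}\label{lem:fgtree}
For every window $U$, we can find a finite generating set of $\rho_U(H_U)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $H$. Choose $c\ge1$ such that $D_c(o)$ contains $U$, and contains $qo$ and $\sh(f)$ for every $(f,q)\in\Sigma$. A word $a_1\cdots a_n$ over $\Sigma$ traces a path $q_0,\dots,q_n$ in the Cayley graph of $Q$, where $q_i$ is the top of $a_1\cdots a_i$. If $a_{i+1}=(f,q)$, this letter contributes the factor $\cj{q_i}f$ to the base component of the product. The shadow of that factor lies in $D_c(q_io)$, so it misses $U$ whenever $\dist(o,q_io)>2c$.

\textbf{Step 1.} We find $c'\ge c$ such that, for every $w\in T$, any two elements over $D_{2c}(w)$ are joined by a path over $D_{c'}(w)$. It is enough to treat one vertex $w$ from each orbit. By (E1), the elements over $D_{2c}(w)$ form a set $Q_wA$ with $A$ finite and computable. Choose paths from $e$ to each element of $A$ and to each generator of $Q_w$. The union of their $Q_w$-translates is connected and contains $Q_wA$. It lies over $D_{c'}(w)$ as soon as the finitely many chosen paths do.

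\textbf{Step 2.} Put $R=2c+c'+1$ and $U'=D_{R+c'}(o)$. We show that for every $h\in H_U$ there is $h'\in H_U$ with $\rho_U(h')=\rho_U(h)$, represented by a word whose path lies over $U'$.

Take any word for $h$. As $h$ fixes a vertex of $D_c(o)$, both ends of its path lie over $D_{2c}(o)$. Let $q_i,\dots,q_j$ be a maximal stretch lying over the complement of $D_{R+c}(o)$. Consecutive vertices $q_lo$ are at distance at most $c$, so the whole stretch lies over a single component of $T\setminus D_R(o)$. Let $w$ be the vertex at distance $R$ from $o$ to which this component is attached. By maximality, $q_io$ and $q_jo$ lie in $D_{R+2c}(o)$, hence in $D_{2c}(w)$.

Replace the stretch by a path from $q_i$ to $q_j$ over $D_{c'}(w)\subseteq U'$. The old and the new stretch both stay at distance greater than $2c$ from $o$. So the element represented keeps its top and its image under $\rho_U$. Doing this for every maximal stretch of the original path gives $h'$.

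\textbf{Step 3.} We finish with Schreier's rewriting. By (E1) we can find a finite set $Y\ni e$ with $\{h\in H\mid ho\in U'\}\subseteq H_{U'}Y\subseteq H_UY$. Let $a_1\cdots a_n$ be a word produced by Step~2. Choose $y_i\in Y$ with $a_1\cdots a_i\in H_Uy_i$ and $y_0=y_n=e$. Then $a_1\cdots a_n=\prod_{i=1}^ny_{i-1}a_iy_i^{-1}$, and every factor lies in $H_U$. Hence $\rho_U(H_U)$ is generated by the image of the computable finite set $H_U\cap Y\Sigma Y^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\rho_U$ identifies the $U$-local subgroups with the normal subgroups of $\rho_U(H_U)$ inside $\rho_U(N_U)$, and these lie in the base of $W_U$. Intersecting with $N_V$ corresponds to intersecting with the product of the blocks indexed by $V$. By Lemma~\ref{lem:fgtree}, we can apply Theorem~\ref{thm:strong}(A) and Lemma~\ref{lem:double} to $\rho_U(H_U)$. They give (E2) and (E3), so the shadow system is effective.

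Choose a window $U\supseteq\sh(g)$ and compute $N_U$ by Theorem~\ref{thm:compute}. Then $g\in H$ if and only if $\rho_U(g)\in\rho_U(N_U)$, and Lemma~\ref{lem:double} decides this.
\end{proof}

\section{Undecidability of Submonoid Membership}\label{sec:undec}

We encode Turing machines by finitely supported patterns on $\Z^2$, as Lohrey and Steinberg~\cite{LS} did for rational subsets. To enforce the local rules with subgroups alone, we express conjunction by a commutator. This device is familiar from the complexity of equations over finite groups~\cite{GR}. The link between submonoids and products of conjugate subgroups is used in the opposite direction in the decidability proof of~\cite{Dong25}, which builds on Shafrir's reduction.

\subsection{Rules on the plane}

Let $\Pi$ be a finite set of symbols. An \emph{atom} is an expression $\pi(\alpha)$ with $\pi\in\Pi$ and $\alpha\in\Z^2$. A \emph{rule} is an expression $A_1,A_2\Rightarrow A_3$ in three atoms. The group $\Z^2$ acts on atoms and on rules by translation. A set of atoms is \emph{closed} under a rule if, for every translate of the rule, it contains the conclusion whenever it contains both premises.

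\begin{lemma}\label{lem:rules}
There is a finite set of rules for which it is undecidable whether a given finite set of atoms is contained in a finite closed set.
\end{lemma}
\begin{proof}
Fix a deterministic Turing machine with a two-way infinite tape and an undecidable halting problem. Write configurations as maps $\Z\to\Gamma$, where a letter of the finite alphabet $\Gamma$ records a tape symbol and, at the head position, the state. Let $\square$ be the blank without head. Let $\varphi\colon\Gamma^3\to\Gamma$ give the next content of a cell from the contents of that cell and its two neighbors.

We take $\Pi=\Gamma\cup\{\mathsf{go},\mathsf{end}_+,\mathsf{end}_-\}$, and at first allow any positive number of premises and conclusions. For $\gamma,\gamma',\gamma''\in\Gamma$ and either choice of sign, the rules are
\begin{align*}
\gamma(0,0)&\Rightarrow\mathsf{go}(0,0)\qquad\text{if $\gamma$ carries a non-halting state},\\
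\mathsf{go}(0,0),\ \gamma(\pm1,0)&\Rightarrow\mathsf{go}(\pm1,0),\\
\mathsf{go}(0,0),\ \gamma(-1,0),\ \gamma'(0,0),\ \gamma''(1,0)&\Rightarrow\varphi(\gamma,\gamma',\gamma'')(0,1),\\
\mathsf{go}(0,0),\ \mathsf{end}_\pm(0,0)&\Rightarrow\square(0,1),\ \square(\pm1,1),\ \mathsf{end}_\pm(\pm1,1).
\end{align*}
Let $c_0,c_1,\dots$ be the run on a given input. Choose $m$ such that $c_0(i)=\square$ for $|i|>m-2$; then $c_n(i)=\square$ for $|i|>m+n-2$. Let \emph{row $n$} consist of the atoms $\gamma(i,n)$ with $\gamma=c_n(i)$ and $|i|\le m+n$, together with $\mathsf{end}_\pm(\pm(m+n),n)$. If $c_n$ is not halting, the rules spread $\mathsf{go}$ along row $n$ and produce exactly row $n+1$. If $c_n$ is halting, no rule applies to row $n$. So the least closed set containing row $0$ is finite if and only if the machine halts.

To reach the required format, separate multiple conclusions and repeat a single premise. In a rule with more than two premises, replace two of them, say $A_1$ and $A_2$, by $\pi(0,0)$ for a new symbol $\pi$, and add the rule $A_1,A_2\Rightarrow\pi(0,0)$. Each such step adds at most one atom to the least closed set for each old atom, so finiteness is unaffected.
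\end{proof}

\subsection{Products of subgroups and submonoids}

\begin{proposition}\label{prop:three}
Let $G$ be a non-abelian finite group. There are $k\ge1$ and subgroups $I_1,I_2,I_3$ of $(G^k)^{(\Z^2)}$, each generated by the translates of a finite set, such that membership in $I_1I_2I_3$ is undecidable.
\end{proposition}
\begin{proof}
Choose non-commuting $a,b\in G$ for which the sum of the orders is least. For $x\in\gen a$ and $y\in\gen b$ we then have
\begin{equation}\label{eq:and}
[x,y]\ne e\iff\gen x=\gen a\ \text{ and }\ \gen y=\gen b.
\end{equation}
The forward implication follows from minimality, and the converse holds because $a$ and $b$ do not commute. Fix the rules of Lemma~\ref{lem:rules}, and let $\mathcal A$ be a finite set of atoms.

\textbf{Step 1.} We translate the rules into equations. For each atom $A$, take unknowns $x_A,x'_A\in\gen a$ and $y_A,y'_A\in\gen b$. Take also a parameter $c_A$, equal to $[a,b]$ if $A\in\mathcal A$ and to $e$ otherwise. For each translate $\xi=(A_1,A_2\Rightarrow A_3)$ of a rule, take unknowns $x'_\xi\in\gen a$ and $y'_\xi\in\gen b$. Consider the equations
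\begin{equation}\label{eq:system}
c_A=[x_A,y'_A]=[x'_A,y_A],\qquad\quad
[x_{A_1},y_{A_2}]=[x_{A_3},y'_\xi]=[x'_\xi,y_{A_3}]
\end{equation}
for all $A$ and $\xi$. We claim that they have a finitely supported solution if and only if $\mathcal A$ lies in a finite closed set.

Given such a solution, the set $\mathcal M=\{A\mid[x_A,y_A]\ne e\}$ is finite. By \eqref{eq:and}, the first equations give $\mathcal A\subseteq\mathcal M$, and the second equations show that $\mathcal M$ is closed. Conversely, let $\mathcal M\supseteq\mathcal A$ be finite and closed. Give the value $(a,b)$ to $(x_A,y_A)$ for $A\in\mathcal M$, to $(x'_A,y'_A)$ for $A\in\mathcal A$, and to $(x'_\xi,y'_\xi)$ whenever both premises of $\xi$ lie in $\mathcal M$. Set all other unknowns to $e$. This is a finitely supported solution.

\textbf{Step 2.} We bring all equations to the form $XY=Z$. For each $\xi$, introduce an unknown in $G$ for the common value of the three commutators in \eqref{eq:system}. All equations now read $[x,y]=z$. Replace each of them by
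\[
xy=u,\qquad yx=v,\qquad zv=u,
\]
with new unknowns $u,v\in G$. The new unknowns are determined by the old ones, and are finitely supported when the old ones are. The group $\Z^2$ acts freely, with finitely many orbits, on the unknowns, on the parameters and on the equations. Let $E_1,\dots,E_r$ represent the orbits of equations, and put $k=3r$.

\textbf{Step 3.} Consider the finitely supported assignments that give each unknown a value in its prescribed subgroup and each parameter a value in $G$. They form a group under pointwise multiplication. For an assignment $\omega$, define $\Phi(\omega)\in(G^k)^{(\Z^2)}$ as follows: its value at $\alpha$ lists the values of the triples $(X,Y,Z)$ in the translates of $E_1,\dots,E_r$ by $\alpha$. As $\Phi$ only copies values, it is a homomorphism, and it commutes with translations.

Let $I_3$ be the image of the assignments in which all parameters are trivial. Let $I_1$ consist of the finitely supported maps all of whose triples have the form $(g,e,g)$, and define $I_2$ likewise with $(e,g,g)$. Each of these three subgroups is generated by the translates of a finite set, and none depends on $\mathcal A$. The set $I_1I_2$ consists of the finitely supported maps all of whose triples have the form $(g,g',gg')$. Hence $\omega$ satisfies all equations if and only if $\Phi(\omega)\in I_1I_2$.

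Let $f$ be the image of the assignment with parameters $c_A$ and trivial unknowns; it is computable from $\mathcal A$. The images of all assignments with these parameters form the coset $fI_3$. So a finitely supported solution exists if and only if $fI_3$ meets $I_1I_2$, that is, if and only if $f\in I_1I_2I_3$. Lemma~\ref{lem:rules} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Take $k$ and $I_1,I_2,I_3$ from Proposition~\ref{prop:three}. By Observation~\ref{obs:shrink}, applied to a subgroup of index $k$ in $\Z^n$, the group $G^k\wr\Z^n$ embeds in $G\wr\Z^n$ for $n\ge1$. So we may work with the lamp group $G^k$.

(i) The groups $H_i=I_i\rtimes\Z^2$ are finitely generated, and $H_1H_2H_3$ meets the base in $I_1I_2I_3$.

(ii) For $f\in(G^k)^{(\Z^2)}$ and $l\in\Z$, let $f[l]\in(G^k)^{(\Z^3)}$ be the copy of $f$ on the layer $\Z^2\times\{l\}$. Use the same notation for subgroups. Put
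\[
I=I_1[0]\times I_2[-1]\times I_3[-2],\qquad H=I\rtimes(\Z^2\times\{0\}),\qquad t=(e,(0,0,1)).
\]
The submonoid $\mathcal S$ generated by $H$ and $t$ is finitely generated. The last coordinate of the top counts the occurrences of $t$ in a product of generators. So $f[0]\,t^2\in\mathcal S$ if and only if $f[0]\,t^2\in HtHtH$. Since $\Z^2\times\{0\}$ normalizes $I$ and commutes with $t$, this is equivalent to
\[
f[0]\in I\cdot\cj tI\cdot\cj{t^2}I.
\]
Each of the three factors is a direct product over the layers, and their parts in layer $0$ are $I_1[0]$, $I_2[0]$ and $I_3[0]$, in this order. Hence $f[0]\,t^2\in\mathcal S$ if and only if $f\in I_1I_2I_3$, which is undecidable.

The last assertion of the theorem follows, because $G\wr\Z^n$ embeds in $G\wr\Z^{n+1}$ and the case $n=2$ is decidable~\cite[Section~1.3]{Dong}.
\end{proof}

\section{Conclusion and future work}

Theorem~\ref{thm:main} removes both the finiteness of the lamps and the commutativity of the top group from Dong's theorem. Theorem~\ref{thm:undec} shows that the passage from subgroups to submonoids already fails in the original setting. Several questions remain.
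\begin{enumerate}[nosep,label=(\arabic*)]
\item For non-abelian finite $G$, membership in one subgroup of $G\wr\Z^2$ is decidable, and membership in a product of three is not. We do not know the answer for a product of two.
\item Nilpotence of the top group of a module block is used only to make its subgroups subnormal in Lemma~\ref{lem:module}. Extending that lemma to polycyclic $P$ would admit all finitely generated abelian-by-polycyclic lamp groups.
\item Local finiteness of the tree excludes top groups such as $\Z^2*\Z$ and closed hyperbolic surface groups. It would be interesting to remove this hypothesis.
\item Our algorithms terminate by ascending chain conditions, and we obtain no bound on their running time.
\end{enumerate}

\end{document}
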